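\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{property}{\textbf{Property $(\mathrm S_p)$}}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\let\eps\varepsilon

\begin{document}

\title[Supercongruences for large powers of $1/\pi$]
{On Ramanujan-type supercongruences\\ for large powers of $1/\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hypergeometric series of Ramanujan type for $1/\pi^k$ are known for $k\le4$, and each is expected to satisfy an infinite family of supercongruences at every good prime. We prove that these supercongruences, at a single good prime $p\ge7$, force $k<Cp^2$ for an absolute constant $C$. We deduce that, over all $k\ge2$ together, only finitely many choices of parameters and argument can satisfy them at every odd prime. The proof combines Dwork's Frobenius operator with a Wronskian argument modulo $p^2$.
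\end{abstract}

\maketitle

\section{Introduction}

One of the formulas for $1/\pi$ published by Ramanujan in 1914 \cite{rama} is
\begin{equation}\label{K}
\sum_{n=0}^\infty\frac{(\frac12)_n^3}{n!^3}(42n+5)\frac1{64^n}=\frac{16}\pi,
\end{equation}
where $(a)_n=a(a+1)\dotsb(a+n-1)$. Much later, Guillera found series of the same shape for $1/\pi^2$, and Gourevich and Cullen, respectively, discovered
\begin{gather}
\sum_{n=0}^\infty\frac{(\frac12)_n^7}{n!^7}(168n^3+76n^2+14n+1)\frac1{2^{6n}}=\frac{32}{\pi^3},\label{G}\\
\sum_{n=0}^\infty\frac{(\frac12)_n^7(\frac14)_n(\frac34)_n}{n!^9}(43680n^4+20632n^3+4340n^2+466n+21)\frac1{2^{12n}}=\frac{2048}{\pi^4}.\label{Cu}
\end{gather}
Both were proved by Au \cite{au}. No example with a higher power of $\pi$ seems to be known, and one would like to know whether the list goes on.

We use the setting of the survey of Cohen and Guillera \cite{cg}. A \emph{datum} of rank $2k+1$ is a multiset $\boldsymbol\alpha$ of $2k+1$ rational numbers in $(0,1)$ in which reduced fractions with the same denominator occur equally often. Its \emph{level} is the least common denominator. For $z\ne0$ and a nonzero polynomial $P$ of degree at most $k$, put
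$$
A_n=\prod_{\alpha\in\boldsymbol\alpha}\frac{(\alpha)_n}{n!},\qquad S(N)=\sum_{n=0}^{N-1}P(n)A_nz^n.
$$
A prime $p$ is \emph{good} if it does not divide the level and $z$ is a $p$-adic unit. We allow $z\equiv1\pmod p$, as happens for $p=7$ in all three examples above. The expected $p$-adic counterpart of a rational Ramanujan-type series for $1/\pi^k$, convergent or not, is
\begin{equation}\label{tower}
S(pN)\equiv\pm p^kS(N)\pmod{(pN)^{2k+1}\Z_p}\qquad(N=1,2,\dots),
\end{equation}
where the sign is the value at $p$ of a character of order at most two. We shall only need the following weaker statement, which tolerates a bounded loss in the modulus.

\begin{property}
There is $\lambda\in p^k\Z_p^\times$ such that $(S(pN)-\lambda S(N))/N^{2k+1}$ is $p$-adically bounded for $N\ge1$.
\end{property}

Congruences of this kind go back to Van Hamme \cite{vh}. The last of his 13 conjectures to be settled, the analogue (K.2) of \eqref{K}, was proved by Osburn and Zudilin \cite{oz}. Zudilin \cite{z09} observed that the case $N=1$ of \eqref{tower} accompanies all known series, and Chisholm, Deines, Long, Nebe and Swisher \cite{cdlns} proved a general version modulo $p^2$ for $k=1$. Swisher \cite{swisher} proposed extensions to prime powers, several of which were established by Guo and Zudilin \cite{gz}. Osburn and Zudilin \cite{oz} predicted such an extension for \eqref{G} at every odd prime and asked for a general explanation, a request renewed in \cite{z26}. Arbitrary lengths $N$, as in \eqref{tower}, appear in conjectures of Sun \cite[\S1]{sun}; see also Guillera \cite{guillera}. Roberts and Rodriguez Villegas \cite{rrv} related supercongruences to the Hodge numbers of hypergeometric motives, and the motives behind the series for $1/\pi^2$ were studied in \cite{dpvz}.

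This work is concerned with finding or proving supercongruences, and we know of no earlier result limiting the powers $k$ for which they can occur. The purpose of this paper is to give such a limit, uniformly in the datum, the argument and the polynomial.

\begin{theorem}\label{main}
There is an effectively computable absolute constant $C$ with the following property. Let $\boldsymbol\alpha$ be a datum of rank $2k+1$ and $p\ge7$ a prime not dividing its level. If $(\mathrm S_p)$ holds for some $z\in\Z_p^\times$ and some nonzero $P\in\Q_p[n]$ of degree at most $k$, then $k<Cp^2$.
\end{theorem}

Thus $k$ is bounded as soon as the set of bad primes is fixed. The series \eqref{K}--\eqref{Cu} are bad only at $2$. The next result shows that their pattern has only finitely many instances beyond $k=1$.

\begin{theorem}\label{finite}
Fix a prime $p\ge7$. Over all $k\ge2$ together, there are only finitely many pairs $(\boldsymbol\alpha,z)$ with $z\in\Q$ such that $3$ and $p$ are good and some $P$ satisfies $(\mathrm S_3)$ and $(\mathrm S_p)$. In particular, only finitely many such pairs satisfy \eqref{tower} with every odd prime good.
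\end{theorem}

In all six series with $k\ge3$ listed in \cite{cg}, every bad prime divides the level. The exponent $2$ in Theorem \ref{main} is small enough to exclude almost all candidates of this kind.

\begin{corollary}\label{almost}
Among the data of rank $2k+1$, consider those admitting $z\in\Q^\times$ and $P$ such that every prime $p$ not dividing the level is good and satisfies $(\mathrm S_p)$. Their proportion is $O(\exp(-c\sqrt k/\log k))$ for an absolute constant $c>0$.
\end{corollary}

Theorem \ref{main} is proved in Section \ref{s2}. We first convert $(\mathrm S_p)$ into a functional equation for a single $p$-adic function. The operator used here is a form of Dwork's Frobenius structure on the hypergeometric equation \cite{dwork,kedlaya}, written in the summation variable. If $k$ is large, counting poles modulo $p$ forces $z^{p-1}\equiv1\pmod{p^2}$. A Wronskian argument in the manner of Siegel and Stepanov then yields a rational approximation to $A_{n+1}/A_n$ modulo $p^2$ that is too good to exist. Section \ref{s3} contains the proofs of Theorem \ref{finite} and Corollary \ref{almost}, and Section \ref{s4} describes what remains open.

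\section{Proof of Theorem \ref{main}}\label{s2}

We need five lemmas. Until Lemma \ref{approx}, $p$ is any prime not dividing the level. It is odd, since a datum of odd rank contains $\frac12$. Put
$$
m=2k+1,\qquad h=\frac{p-1}2,\qquad a(s)=\prod_{\alpha}(s+\alpha),\qquad \ell(i)=\#\{\alpha\in\boldsymbol\alpha:\alpha<i/p\}.
$$
The datum is stable under $\alpha\mapsto1-\alpha$. Hence $\sum\alpha=m/2$, $a(-s-1)=-a(s)$ and
\begin{equation}\label{half}
\ell(i)\ge k+1\qquad\text{for } i>h.
\end{equation}
Write $z=\tau\exp(p\delta)$ with $\tau^{p-1}=1$ and $\delta\in\Z_p$. We use $|\cdot|$ for the $p$-adic absolute value, $\|\cdot\|$ for the supremum of the absolute values of the coefficients of a series, and a bar for reduction modulo $p$. We also write $\check F(s)=F(-s)$.

\begin{lemma}\label{weights}
There are $w_0,\dots,w_{p-1}\in\Z_p[[x]]$ such that
\begin{equation}\label{wdef}
A_{pn+i}\tau^{pn+i}=A_n\tau^nw_i(pn)\qquad(n\ge0).
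\end{equation}
They satisfy $w_0(0)=1$, $w_0(x)w_0(-x)=1$ and
\begin{equation}\label{wmod}
w_i(x)\equiv c_iU_i(x)\biggl(1+p\sum_{j=0}^{p-1}\frac{c_{ij}}{x+i-j}\biggr)\pmod{p^2},
\end{equation}
where $c_i\in\Z_p^\times$, $c_{ij}\in\Z_p$ and
$$
U_i(x)=x^{\ell(i)}\prod_{0\le j<p,\ j\ne i}\Bigl(1+\frac x{i-j}\Bigr)^{\ell(j)-m/2}.
$$
\end{lemma}

\begin{proof}
Let $\alpha^*\in\{0,\dots,p-1\}$ be congruent to $-\alpha$, and let $\alpha'=(\alpha+\alpha^*)/p$. The map $\alpha\mapsto\alpha'$ permutes the datum and $\alpha^*=\lfloor p\alpha'\rfloor$, so
\begin{equation}\label{star}
\#\{\alpha:\alpha^*<i\}=\ell(i).
\end{equation}
Separating the factors divisible by $p$ gives, in terms of Morita's gamma function,
$$
\frac{A_{pn}}{A_n}=\prod_\alpha G_\alpha(pn),\qquad G_\alpha(x)=\frac{\Gamma_p(\alpha+x)\Gamma_p(1)}{\Gamma_p(\alpha)\Gamma_p(1+x)}\quad(x\in p\Z_p).
$$
For a positive integer $M$ we have $G_M(x)=\prod_{0<j<M,\,p\nmid j}(1+x/j)$. Let $M>p$ tend to $\alpha$ in $\Z_p$ along a sequence on which these polynomials converge coefficientwise. This shows that $G_\alpha$ is given by a series in $\Z_p[[x]]$. Then \eqref{wdef} holds with
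$$
w_i(x)=\tau^i\prod_\alpha G_\alpha(x)\frac{(\alpha+x)_i}{(1+x)_i}.
$$
The reflection formula for $\Gamma_p$ and the symmetry of the datum give $w_0(x)w_0(-x)=1$.

Put $s=x+i$ and let $M\equiv\alpha\pmod p$. Up to a unit constant, $G_M(x)(M+x)_i/(1+x)_i$ is the product of the factors $s+t$ with $0<t<M$, omitting those with $p\mid t+i$ and $t+i<M$. For $j\ne i$, the number of these factors congruent to $s-j$ is $(M+\alpha^*)/p-1$, plus one if $\alpha^*<j$. The number congruent to $s-i$ is one if $\alpha^*<i$ and zero otherwise. Each such factor has the form $(s-j)(1+pc/(s-j))$. Now multiply over $\alpha$, pass to the limit, and use \eqref{star} and $\sum(\alpha'-1)=-m/2$. This gives \eqref{wmod}.
\end{proof}

Let $\cR$ be the space of Laurent series over $\Q_p$ converging for $1<|s|<p^{1/3}$. Write $\cR=\cR_+\oplus\cR_-$ for its splitting into nonnegative and negative powers of $s$. Define
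$$
\Delta F(s)=\tau a(s)F(s+1)-s^mF(s),\qquad \Delta^*F(s)=\tau a(s-1)F(s-1)-s^mF(s).
$$
These operators are adjoint for the pairing $(F,G)$ given by the coefficient of $s^{-1}$ in $FG$. Moreover,
\begin{equation}\label{dual}
(\Delta^*F)(-s)=-\Delta\check F(s).
\end{equation}

\begin{lemma}\label{inverse}
The operator $\Delta^*$ has a continuous inverse on $\cR$. For $n\in\Z$,
$$
(\Delta^*)^{-1}s^{k+n}=\sum_{i\ge0}d_{n,i}s^{n-k-i},
$$
where $d_{n,i}$ is a $\Z_p$-linear combination of the numbers $1/((j+1)(2n-2j'+1))$ with $0\le j,j'\le i$. If $\tau\ne1$, then $d_{n,0}=0$.
\end{lemma}

\begin{proof}
The coefficients of $u_M(s)=\prod_{0<j<M}(1+j/s)$ are integer-valued polynomials in $M$, so they define $u_\alpha\in1+s^{-1}\Z_p[[s^{-1}]]$. Put $u=\prod_\alpha u_\alpha$ and $v=s^{-m/2}u$. The function $v_M=s^{M-1}u_M$ satisfies $(s-1+M)v_M(s-1)=sv_M(s)$. Hence $a(s-1)v(s-1)=s^mv(s)$, where shifts are defined by the binomial series. With $\nabla F(s)=F(s)-F(s-1)$ we obtain
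$$
\Delta^*(vF)=s^mv\cdot(\tau-1-\tau\nabla)F\qquad\text{for } F\in s^{1/2}\Q_p((s^{-1})).
$$
So $(\Delta^*)^{-1}s^{k+n}=v\cdot(\tau-1-\tau\nabla)^{-1}(s^{n-1/2}/u)$ as formal series. The operator $\nabla$ lowers exponents and has $p$-integral coefficients. If $\tau\ne1$, then $\tau-1$ is a unit and the inverse is a geometric series in $\nabla$. If $\tau=1$, we use $d/ds=-\log(1-\nabla)$ to write
$$
\nabla^{-1}=\sum_{j\ge0}\frac{\nabla^j}{j+1}\Bigl(\frac d{ds}\Bigr)^{-1}.
$$
This proves the claims about $d_{n,i}$. In particular $|d_{n,i}|$ grows at most polynomially in $n$ and $i$, so the inverse extends continuously to $\cR$.
\end{proof}

For $f\in\cR_+$, put
$$
S_f(N)=\sum_{n=0}^{N-1}f(n)A_n\tau^n,\qquad \Psi f(s)=\sum_{i=0}^{p-1}w_i(ps)f(i+ps).
$$
By \eqref{wdef} and telescoping,
\begin{equation}\label{sums}
S_f(pN)=S_{\Psi f}(N),\qquad S_{\Delta f}(N)=N^mA_N\tau^Nf(N).
\end{equation}
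We have $(x+i+1)^mw_{i+1}(x)=\tau a(x+i)w_i(x)$ for $i<p-1$, and $a(x+p-1)w_{p-1}(x)=p^ma(x/p)w_0(x+p)$, as one checks at $x=pn$. A second telescoping therefore gives
\begin{equation}\label{comm}
\Psi\Delta F=\Delta\bigl(p^mw_0(ps)F(ps)\bigr)
\end{equation}
for any function $F$ defined at the points involved. So $\Psi$ acts on $H=\cR_+/\Delta\cR_+$. We write $[f]$ for the class of $f$ in $H$.

Let $\cD=\{R\in\cR_-:\Delta^*R\in\cR_+\}$, which is the annihilator of $\Delta\cR_+$ in $\cR_-$. Define $\iota\colon\cD\to H$ by $\iota R=[-\Delta\check R]$. For a Laurent series $F(x)$, let $\{F\}_i$ be the result of keeping the negative powers of $x$ and substituting $x=s-i$. The adjoint of $\Psi$ is the operator on $\cR_-$ given by
$$
\Phi R=\sum_{i=0}^{p-1}\bigl\{w_i(x)\,p^{-1}R(x/p)\bigr\}_i.
$$

\begin{lemma}\label{duality}
The map $\iota$ is an isomorphism, and $\iota^{-1}[f]$ is the component of $(\Delta^*)^{-1}\check f$ in $\cR_-$. The space $H$ is spanned by classes of polynomials, and $2k\le\dim H\le2k+1$, with $\dim H=2k+1$ if $\tau\ne1$. The operator $\Phi$ preserves $\cD$, and for $R=\sum_{j\ge0}\mu_js^{-j-1}\in\cD$ we have $\|R\|<\infty$,
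\begin{equation}\label{norm}
\|\Phi R\|=\max_j|p^j\mu_j|\qquad\text{and}\qquad\Psi\iota\Phi R=p^{2k}\iota R.
\end{equation}
\end{lemma}

\begin{proof}
The first sentence follows from Lemma \ref{inverse} and \eqref{dual}. If $R\in\cD$, then $\Delta^*R$ is a polynomial of degree at most $2k$. Conversely, $(\Delta^*)^{-1}s^j\in\cR_-$ for $0\le j<2k$, and also for $j=2k$ if $\tau\ne1$. This gives the second sentence. By adjointness and \eqref{comm}, $\Phi$ preserves $\cD$.

Scale $R\ne0$ so that $\max|p^j\mu_j|=1$. Then $p^{-1}R(x/p)=\sum p^j\mu_jx^{-j-1}$ reduces to a nonzero polynomial in $x^{-1}$. The terms of $\Phi R$ reduce to polar parts at distinct points of $\F_p$. The one at $0$ is nonzero because $w_0$ is a unit, so $\|\Phi R\|=1$. In particular $\Phi$ is bijective on $\cD$, and so $\|\cdot\|$ is finite on $\cD$.

The function $R_1=\Phi R$ is analytic outside the discs $|s-i|\le1/p$, $0\le i<p$. Let $f$ be the polynomial $-\Delta\check R_1$. By analytic continuation, the identity $f=-\Delta\check R_1$ holds outside the discs $|s+i|\le1/p$, $0\le i\le p$. We may thus apply \eqref{comm} for $1<|s|<p^{1/3}$, and find $\Psi f=-\Delta(p^mw_0(ps)R_1(-ps))$. Now $R_1(x)-w_0(x)p^{-1}R(x/p)$ is analytic for $|x|<1$, and $w_0(x)w_0(-x)=1$. Hence $p^mw_0(ps)R_1(-ps)-p^{2k}\check R(s)$ lies in $\cR_+$, which proves the last formula.
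\end{proof}

Put $f_0(s)=P(s)\exp(p\delta s)\in\cR_+$, so that $S(N)=S_{f_0}(N)$.

\begin{lemma}\label{eigen}
Property $(\mathrm S_p)$ holds with multiplier $\lambda$ if and only if $\Psi[f_0]=\lambda[f_0]$.
\end{lemma}

\begin{proof}
Let $f=\Psi f_0-\lambda f_0$, so that $S_f(N)=S(pN)-\lambda S(N)$. If $[f]=0$, then $(\mathrm S_p)$ follows from \eqref{sums}, as $A_N\in\Z_p$.

Conversely, assume $(\mathrm S_p)$ and put $\theta=p^{1/2-m}$. By \eqref{sums},
$$
A_n\tau^n(\Psi^rf)(n)=S_f(p^r(n+1))-S_f(p^rn).
$$
Thus $|(\Psi^rf)(n)|=o(\theta^r)$ as $r\to\infty$, for each fixed $n\ge0$. Let $\cA\subset\cR_+$ be the Banach space of power series converging for $|s|\le p^{1/3}$. It contains $f$, and $\Psi$ is compact on it because $\Psi$ enlarges the disc of convergence. By Serre's theory of compact operators \cite{serre}, there is a $\Psi$-stable decomposition $\cA=\cA'\oplus\cA''$ such that $\cA'$ has finite dimension, all eigenvalues on $\cA'$ have absolute value at least $\theta$, and $\Psi^r$ has norm $o(\theta^r)$ on $\cA''$.

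Let $f'$ be the component of $f$ in $\cA'$. Evaluations at nonnegative integers span the dual of $\cA'$. So $\Psi^rf'$ has norm $o(\theta^r)$, which forces $f'=0$. The map $\cA\to H$ is continuous by Lemmas \ref{inverse} and \ref{duality}, so $\Psi^r[f]$ has norm $o(\theta^r)$. By \eqref{norm}, $\Phi$ has norm at most $1$, and all eigenvalues of $\Psi$ on $H$ have absolute value at least $p^{-2k}>\theta$. Therefore $[f]=0$.
\end{proof}

Let $\lambda\in p^k\Z_p^\times$, and let $R\in\cD$ satisfy $\Psi\iota R=\lambda\iota R$. By \eqref{norm}, $\Phi R=p^{2k}\lambda^{-1}R$. Write
$$
R(s)=\sum_{n\le k}\kappa_np^ns^{n-k-1},\qquad\kappa(x)=\sum_{n\le k}\kappa_nx^n.
$$
With the unit $\eta=p^k/\lambda$, the eigenvalue equation and the norm formula read
\begin{equation}\label{fe}
\eta R=\sum_{i=0}^{p-1}\bigl\{w_i(x)\kappa(x)x^{-k-1}\bigr\}_i,\qquad\|R\|=\max_{n\le k}|\kappa_n|.
\end{equation}
Suppose that $\|R\|=1$. Then all these $\kappa_n$ are integral, and $p^{-n}\mid\kappa_n$ for $n<0$. So $\bar\kappa$ is a nonzero polynomial of degree at most $k$, and
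\begin{equation}\label{infty}
\bar R=\bar\kappa_0s^{-k-1}+O(s^{-k-2}),\qquad R\equiv O(s^{-k})\pmod{p^2}.
\end{equation}
By \eqref{half}, \eqref{wmod} and \eqref{fe}, $\bar R$ is a nonzero rational function with poles only among $0,1,\dots,h$. Each pole has order at most $k+1-\operatorname{ord}_x\bar\kappa$. The sum of these orders is at least the order of vanishing of $\bar R$ at infinity.

The last lemma will supply the final contradiction.

\begin{lemma}\label{approx}
Let $p\ge7$, let $1\le\beta\le h$ be an integer, and put
$$
q(x)=\frac{(1-x/\beta)(1+x/(\beta+1))}{(1+x)^2}.
$$
Let $d,e\ge1$. Suppose that $q^eF\equiv G\pmod{p^2,x^e}$, where $F,G\in\Z_p[x]$ have degree at most $d$ and $\bar F\ne0$. Then $e\le260d$.
\end{lemma}

\begin{proof}
Assume $e>260d$. Then $\bar G\ne0$, and $W=\bar q^e\bar F/\bar G$ is $1+O(x^{e-d})$. It has a pole of order $2e-\nu$ at $-1$, with $-d\le\nu\le d$. Write $W=V^t$, where $t$ is a power of $p$ and $V\in\F_p(x)$ has nonzero derivative. Besides $\beta$, $-\beta-1$ and $-1$, the function $V$ has at most $2d/t$ finite zeros and poles. So the numerator of $V'/V$ has degree at most $2+2d/t$, while it vanishes at $0$ to order at least $(e-d)/t-1$. Hence $t\ge e/3-d\ge e/4$. As $t$ divides $2e-\nu$, we can write
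$$
2e-\nu=cpt_1,\qquad p\nmid c,\qquad e/4\le pt_1\le2e+d,
$$
with $t_1$ a power of $p$.

Square the given congruence and absorb the factor $q^\nu$. This gives $q^{cpt_1}F_1\equiv G_1\pmod{p^2,x^e}$, with $F_1,G_1$ of degree at most $4d$ and $\bar F_1\ne0$. Let $L(y)\in\Z_p[y]$ be the truncation of $\log q(y)$ below degree $p$. Since $q(x)^{pt_1}\equiv q(x^{t_1})^p\pmod{p^2}$, we have
$$
q(x)^{cpt_1}\equiv1+cpL(x^{t_1})\pmod{p^2,x^{pt_1}}.
$$
Put $K=\min(e,pt_1)$. Then $K>4d$ and $K\ge(pt_1-d)/2$. It follows that $G_1=F_1+pG_2$ and $cF_1(x)L(x^{t_1})\equiv G_2(x)\pmod{p,x^K}$.

Now keep only the exponents in one residue class modulo $t_1$ in which $\bar F_1$ has a nonzero term. With $\eps=d/t_1<p/65$, we obtain $F_3,G_3\in\F_p[y]$ of degree at most $4\eps$, with $F_3\ne0$, such that
$$
F_3\bar L\equiv G_3\pmod{y^n},\qquad p/2-5\eps\le n\le p.
$$
Since $L'\equiv q'/q\pmod{y^{p-1}}$, the polynomial
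$$
(y-\beta)(y+\beta+1)(y+1)\bigl(F_3^2\,\bar q'/\bar q-G_3'F_3+G_3F_3'\bigr)
$$
is divisible by $y^{n-1}$. Its degree is at most $8\eps+1$, which is less than $n-1$ because $13\eps<p/5<p/2-2$. So it vanishes, and $\bar q'/\bar q=(G_3/F_3)'$. This is impossible, since $\bar q'/\bar q$ has residue $-2$ at $-1$.
\end{proof}

We are ready to prove the main theorem.

\begin{proof}[Proof of Theorem \textup{\ref{main}}]
Assume $(\mathrm S_p)$ and $k\ge Cp^2$, with $C$ sufficiently large. All implied constants below are absolute, effective and independent of $C$.

\smallskip\noindent\emph{Step 1: coefficient estimates.}
Write $P(-s)=\sum_{j=0}^kP_js^{k-j}$ and
$$
\check f_0=\sum_{n\in\Z}b_np^ns^{k+n},\qquad(\Delta^*)^{-1}\check f_0=\sum_{n\in\Z}\kappa_np^ns^{n-k-1}.
$$
The terms with $n\le k$ in the second series form $R=\iota^{-1}[f_0]$, which satisfies \eqref{fe} by Lemma \ref{eigen}. With the convention $1/N!=0$ for $N<0$,
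\begin{equation}\label{bn}
b_n=\sum_{j=0}^kP_jp^j\frac{(-\delta)^{n+j}}{(n+j)!}.
\end{equation}
The operator $\Delta^*$ has integral coefficients and raises exponents by at most $m$, so
\begin{equation}\label{up}
|b_n|\le\sup_{i\ge0}p^{-i}|\kappa_{n+i}|.
\end{equation}
In the other direction, $\kappa_n=\sum_{i\ge0}d_{n-1+i,i}\,p^{i-1}b_{n-1+i}$. For $n\ge0$, Lemma \ref{inverse} gives $|d_{n-1+i,i}|\le(i+1)(2n+2i+1)\le2(n+1)4^i$. Hence
\begin{equation}\label{down}
|\kappa_n|\le2(n+1)p\,\sup_{i\ge0}(4/p)^i|b_{n-1+i}|\qquad(n\ge0).
\end{equation}
Recall that $p^{N/(p-1)}/(pN)\le|1/N!|\le p^{N/(p-1)}$ for $N\ge1$. By \eqref{bn}, the number
$$
B=\sup_{n\ge-1}|b_n|\,p^{-n/(p-1)}
$$
is at most $\|P\|$. As $4<p^{5/6}$, we deduce from \eqref{down} that
\begin{equation}\label{kbound}
|\kappa_n|\le2(n+1)pB\,p^{n/(p-1)}\qquad(n\ge0).
\end{equation}
In particular $|p^n\kappa_n|\le\frac12\|P\|$ for $n>k$. But $\|P\|=\|\check f_0\|\le\sup_n|p^n\kappa_n|$ by \eqref{up}. Thus $\|P\|\le\|R\|$, and we may rescale $P$ so that $\|R\|=1$ and $\|P\|\le1$.

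\smallskip\noindent\emph{Step 2: $p$ divides $\delta$.}
Suppose that $\delta$ is a unit. Put $X=\lceil5\log_pk\rceil$ and $J=\lceil k/(p-2)\rceil+X$, where $\log_p$ is the real logarithm to base $p$. Then $p^{5X/6}>8p^2k^2$ and $X+J\le k$. We claim that
\begin{equation}\label{claim}
B\le2pk\,p^{-(k-X-J)/(p-1)}.
\end{equation}
Assume otherwise. Then $B>p^{-k/(p-1)}$, and the number $t_n=Bp^{n/(p-1)}/(2pk)$ exceeds $1$ for $n\ge k-X-J$. For $n\ge-1$, the terms of \eqref{bn} with $j>J$ have absolute value at most $p^{(n-k)/(p-1)}p^{-5X/6}<t_n$. The other terms add up to $(-\delta)^nY(n)/(n+J)!$, where $Y$ is a polynomial of degree at most $J$. It follows that $B\le p^{J/(p-1)}\max_{n\in\Z}|Y(n)|$.

By Newton interpolation, this maximum is attained among any $J+1$ consecutive integers. Choose such an $n$ with $k-X-J\le n\le k-X$. The lower bound for $|1/(n+J)!|$ gives $|b_n|\ge t_n$. Compare this with \eqref{up}. The terms there with $n+i\le k$ are at most $1<t_n$. The others have $i>X$, and by \eqref{kbound} they are at most
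$$
2(n+i+1)p^{1-5i/6}Bp^{n/(p-1)}\le8p^2k^2p^{-5X/6}t_n<t_n.
$$
This contradiction proves \eqref{claim}.

By \eqref{kbound} and \eqref{claim}, $|\kappa_n|\le4p^2k^2p^{-X}<1$ for $0\le n\le k-J-pX$. So every pole of $\bar R$ has order at most $J+pX$. In view of \eqref{infty} and $p\ge7$,
$$
k+1\le\frac{p+1}2(J+pX)\le\frac45k+O(p^2\log_pk).
$$
This fails for $k\ge Cp^2$. Therefore $p\mid\delta$.

Now \eqref{bn} gives $|b_n|\le p^{-5n/6}$ for $n\ge0$, and \eqref{down} gives $|\kappa_n|\le2(n+1)p^{1-5(n-1)/6}$ for $n\ge1$. This bound is less than $1$ for $n=4$ and less than $1/p$ for $n\ge5$. Hence
\begin{equation}\label{short}
\kappa(x)\equiv\sum_{n=-1}^4\kappa_nx^n\pmod{p^2},\qquad\bar\kappa\ne0,\qquad\deg\bar\kappa\le3.
\end{equation}

\smallskip\noindent\emph{Step 3: separating the terms of \eqref{fe}.}
We work over $\Z/p^2\Z$. Put $T(s)=\prod_{j=0}^{p-1}(s-j)$ and $\Theta_i=x^{-k-1}U_i(x)$, where $x=s-i$. For a vector $\mathbf g=(g_0,\dots,g_h)$ of polynomials in $s$, set
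$$
\langle\mathbf g\rangle=\sum_{i=0}^h\{g_i(i+x)\Theta_i\}_i.
$$
Say that $\mathbf g$ has \emph{size at most} $D$ if its entries have degree at most $D$ and $\langle\mathbf g\rangle=O(s^{D-k})$ at infinity. Sums preserve this bound, and multiplication by a polynomial of degree $n$ raises it by at most $n$. Moreover,
$$
\frac{\Theta_i'}{\Theta_i}=\sum_{j=0}^{p-1}\frac{\ell(j)-m/2}{s-j}-\frac1{2(s-i)},
$$
and the sum over $j$ does not depend on $i$. Applying $T\,d/ds$ to $\langle\mathbf g\rangle$ and subtracting a polynomial multiple of $\mathbf g$, we see that the operation
$$
(\vartheta\mathbf g)_i=Tg_i'-\frac{T}{2(s-i)}g_i
$$
raises the size by at most $p$.

Multiply \eqref{fe} by $T^2$ and discard polynomials. By \eqref{half}, \eqref{wmod} and \eqref{short}, the terms with $i>h$ disappear. Together with \eqref{infty}, this shows that the vector $\mathbf g^{[0]}$ with entries
$$
g^{[0]}_i=c_iT^2\kappa(s-i)\Bigl(1+p\sum_j\frac{c_{ij}}{s-j}\Bigr)
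$$
has size at most $2p+4$. Define $\mathbf g^{[n+1]}=\vartheta\mathbf g^{[n]}-(n+2)T'\mathbf g^{[n]}$. For $n\le h$ these vectors have size $O(p^2)$. Since $h\equiv-\frac12\pmod p$, induction gives
$$
\bar g^{[n]}_i=\bar c_iT^{n+2}(s-i)^{-h}F_i^{(n)}(s),\qquad\text{where } F_i(s)=(s-i)^h\bar\kappa(s-i).
$$

By \eqref{short}, the polynomials $F_0,\dots,F_h$ are distinct translates of one polynomial whose degree lies between $h$ and $h+3\le p-1$. A relation $\sum\gamma_iF_i=0$ over $\F_p$ would therefore give $\sum\gamma_ii^n=0$ for $0\le n\le h$, so it is trivial. As the degrees are less than $p$, the $F_i$ are also independent over $\F_p(s^p)$. Hence their Wronskian $\mathcal W$ is nonzero.

Let $Q$ be a lift of $T^{h+2}\mathcal W$ of the same degree, and let $\mathbf e_0,\dots,\mathbf e_h$ be the unit vectors. By Cramer's rule, $\bar Q\mathbf e_i$ is a combination of the $\bar{\mathbf g}^{[n]}$ with polynomial coefficients of degree $O(p^2)$. Lifting these coefficients gives vectors
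$$
\mathbf v_i=Q\mathbf e_i+p\sum_{j=0}^hM_{ij}\mathbf e_j
$$
of size $O(p^2)$, where the $M_{ij}$ are polynomials of degree $O(p^2)$. Then $Q^2\mathbf e_i=Q\mathbf v_i-p\sum_jM_{ij}\mathbf v_j$ has size at most $D$, for some positive integer $D=O(p^2)$. In other words, $\deg Q^2\le D$, and for $0\le i\le h$,
\begin{equation}\label{sep}
Q(i+x)^2U_i(x)\equiv\text{a polynomial of degree at most }D+1\pmod{p^2,x^{k+1}}.
\end{equation}

\smallskip\noindent\emph{Step 4: conclusion.}
Modulo $p$, the left side of \eqref{sep} vanishes at $x=0$ to an order between $\ell(i)$ and $\ell(i)+D$. So for each $i\le h$,
\begin{equation}\label{dich}
\ell(i)\le D+1\qquad\text{or}\qquad\ell(i)\ge k+1-D.
\end{equation}
For every denominator $d\ge3$, some reduced fraction lies in $[\frac16,\frac12)$: take the largest one below $\frac12$. The reduced fractions equidistribute as $d\to\infty$. So there is an absolute $c>0$ such that, for every $d\ge3$, at least a proportion $c$ of those in $(0,\frac12)$ lie in $[\frac16,\frac12)$. Thus $\ell(1)\le(1-c)k$, and \eqref{dich} gives $\ell(1)\le D+1$.

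Let $\beta\le h$ be the largest index with $\ell(\beta)\le D+1$. Then $\beta\ge1$ and $\ell(\beta+1)\ge k+1-D$. Put $e=k-2D-1$. By \eqref{star} and symmetry, the datum contains two disjoint groups of $e+1$ parameters, congruent modulo $p$ to $-\beta$ and to $\beta+1$ respectively. (If $\beta=h$, these residues coincide and are taken $m-2\ell(h)\ge2(e+1)$ times.) Modulo $p^2$, the product of $x+\alpha$ over the first group is $(x-\beta)^e$ times a monic linear polynomial, and similarly for the second. Hence, with $q$ as in Lemma \ref{approx},
\begin{equation}\label{ratio}
\frac{w_1(x)}{w_0(x)}=\frac{\tau a(x)}{(1+x)^m}\equiv q(x)^e\frac{a_1(x)}{(1+x)^{4D+3}}\pmod{p^2},
\end{equation}
where $a_1$ has degree $4D+3$ and $\bar a_1\ne0$.

For $i=0,1$, put $Q_i(x)=T(i+x)Q(i+x)^2$. By \eqref{wmod} and \eqref{sep}, there are polynomials $N_i$ of degree $O(p^2)$ with $Q_iw_i\equiv N_i\pmod{p^2,x^{k+1}}$. Here $\bar N_0\ne0$, since $w_0$ is a unit and $\deg Q_0\le k$. Combining these two congruences with \eqref{ratio} gives
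$$
q^e\cdot a_1Q_1N_0\equiv(1+x)^{4D+3}Q_0N_1\pmod{p^2,x^{k+1}}.
$$
Lemma \ref{approx} now yields $e=O(p^2)$. So $k=O(p^2)$, a contradiction for $C$ large enough.
\end{proof}

\section{Proofs of Theorem \ref{finite} and Corollary \ref{almost}}\label{s3}

\begin{proof}[Proof of Theorem \textup{\ref{finite}}]
By Theorem \ref{main}, $k$ is bounded, so only finitely many data occur. Fix one, with $k\ge2$. We apply Section \ref{s2} at the prime $3$, for a fixed $\tau=\pm1$. It suffices to show that $(\mathrm S_3)$ allows only finitely many $\delta\in\Z_3$.

For $\lambda\in3^k\Z_3^\times$, let $E\subset H$ be the kernel of $\Psi-\lambda$. Only finitely many subspaces $E$ arise in this way. We claim that each has codimension at least $k+1$. By \eqref{fe}, the polynomials $\bar\kappa$ attached to those $R\in\iota^{-1}E$ with $\|R\|\le1$ form a space $\bar E$ of dimension $\dim E$, inside the space of polynomials of degree at most $k$ over $\F_3$.

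Suppose that $0\ne\bar\kappa\in\bar E$ is divisible by $x^{k-1}$. Then $\bar R$ has poles only at $0$ and $1$, of order at most $2$, and by \eqref{infty} it vanishes at infinity to order at least $k+2$. This forces
$$
k=2,\qquad\operatorname{ord}_x\bar\kappa=1,\qquad\ell(1)=0,\qquad\bar R=\pm\frac1{s^2(s-1)^2}.
$$
The two double poles have the same leading coefficient, so $w_1(0)\equiv w_0(0)=1\pmod3$ by \eqref{fe}. As $\ell(1)=0$, every $\alpha$ is congruent to $-1$, and $w_1(0)=\tau\prod\alpha\equiv-\tau$. Thus $\tau=-1$.

It follows that $x^k\notin\bar E$, so $\dim E\le k$ in all cases. If $\tau=1$, then $\bar E$ meets the span of $x^{k-1}$ and $x^k$ trivially, so $\dim E\le k-1$. The claim follows from Lemma \ref{duality}.

Choose independent linear forms $\phi_0,\dots,\phi_k$ on $H$ vanishing on $E$, and put $y_j(\delta)=\phi_j([\exp(3\delta s)])$. These are power series converging for $|\delta|\le1$. They are linearly independent because classes of polynomials span $H$. So their Wronskian is nonzero, and by Strassmann's theorem it has finitely many zeros in $\Z_3$. On the other hand, $y_j^{(i)}(\delta)=3^i\phi_j([s^i\exp(3\delta s)])$. Hence the Wronskian vanishes at $\delta$ whenever $[P(s)\exp(3\delta s)]\in E$ for some nonzero $P$ of degree at most $k$. Lemma \ref{eigen} completes the proof.
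\end{proof}

\begin{proof}[Proof of Corollary \textup{\ref{almost}}]
Let $k$ be large, and let $\mathcal P$ be the set of primes between $\frac12\sqrt{k/C}$ and $\sqrt{k/C}$. By Theorem \ref{main}, it suffices to bound the proportion of data whose level is divisible by every prime in $\mathcal P$.

A datum is determined by the multiplicities $\nu_d$ of its denominators $d\ge2$, and its rank is $Z=\sum\nu_d\varphi(d)$. For $t>0$, choose the $\nu_d$ independently, with $\Pr(\nu_d=j)$ proportional to $\exp(-tj\varphi(d))$. Conditioned on $Z=m$, this is the uniform distribution on data of rank $m$. Since $\#\{d:\varphi(d)\le y\}\asymp y$ \cite{bateman}, for small $t$ the mean of $Z$ is $\asymp t^{-2}$ and its variance is $O(t^{-3})$.

Choose $t\asymp m^{-1/2}$ so that the mean is $m-m^{4/5}$. By Chebyshev's inequality, some value of $Z$ in $[m-2m^{4/5},m]$ has probability at least $1/(2m)$. Increasing $\nu_2$ to make up the difference shows that
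\begin{equation}\label{prob}
\Pr(Z=m)\ge\exp(-O(m^{3/10})).
\end{equation}

A number $d$ divisible by two primes of $\mathcal P$ has $\varphi(d)\gg m$. So the probability that some such $d$ occurs is $O(\exp(-c_1\sqrt m))$, with $c_1>0$. For $p\in\mathcal P$, consider the event that $\nu_d=0$ for all $d$ divisible by $p$ and by no other prime of $\mathcal P$. These events are independent. Since $t(p-1)\gg1$, each has probability at least $\prod_{j\ge1}(1-\exp(-t(p-1)\varphi(j)))\ge c_2>0$. Hence the level is divisible by all primes of $\mathcal P$ with probability at most
$$
(1-c_2)^{\#\mathcal P}+O(\exp(-c_1\sqrt m)).
$$
As $\#\mathcal P\gg\sqrt k/\log k$, dividing by the lower bound \eqref{prob} gives the result.
\end{proof}

\section{Concluding remarks}\label{s4}

Our results concern the supercongruences and not the values of the infinite series. They restrict series for $1/\pi^k$ only through the expectation that every such series satisfies \eqref{tower}, which we do not prove. The proof also uses all lengths $N$, so it says nothing about the case $N=1$ alone.

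Theorem \ref{main} falls short of an absolute bound on $k$. It leaves open a sequence of series with $k\to\infty$ in which every prime between $7$ and $\sqrt{k/C}$ is bad. When all bad primes divide the level, the remaining gap is narrow. The odd primes dividing the level satisfy $\sum(p-1)\le2k$, so there is always a good prime $p\ge7$ with $p=O(\sqrt{k\log k})$. A bound $k=o(p^2/\log p)$ in Theorem \ref{main} would therefore bound $k$ absolutely in that case.

Finally, we have made no attempt to optimize $C$, and the value our argument gives is large. The known examples suggest that $k\le4$ whenever all odd primes are good. It would be interesting to prove this, and to list the pairs in Theorem \ref{finite}.

\begin{thebibliography}{99}

\bibitem{au} K. C. Au, \emph{Wilf--Zeilberger seeds and non-hypergeometric series}, J. Symbolic Comput. \textbf{130} (2025); see also \emph{$q$-analogues of Wilf--Zeilberger seeds and Ramanujan $1/\pi^k$-formulas}, arXiv:2403.04555.

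\bibitem{bateman} P. T. Bateman, \emph{The distribution of values of the Euler function}, Acta Arith. \textbf{21} (1972), 329--345.

\bibitem{cdlns} S. Chisholm, A. Deines, L. Long, G. Nebe and H. Swisher, \emph{$p$-adic analogues of Ramanujan type formulas for $1/\pi$}, Mathematics \textbf{1} (2013), 9--30.

\bibitem{cg} H. Cohen and J. Guillera, \emph{Rational hypergeometric Ramanujan identities for $1/\pi^c$: survey and generalizations}, arXiv:2101.12592.

\bibitem{dpvz} L. Demb\'el\'e, A. Panchishkin, J. Voight and W. Zudilin, \emph{Special hypergeometric motives and their $L$-functions: Asai recognition}, Exp. Math. \textbf{31} (2022), 1278--1290.

\bibitem{dwork} B. Dwork, \emph{$p$-adic cycles}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{37} (1969), 27--115.

\bibitem{guillera} J. Guillera, \emph{Bilateral Ramanujan-like series for $1/\pi^k$ and their congruences}, arXiv:1908.05123.

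\bibitem{gz} V. J. W. Guo and W. Zudilin, \emph{Dwork-type supercongruences through a creative $q$-microscope}, J. Combin. Theory Ser. A \textbf{178} (2021), 105362.

\bibitem{kedlaya} K. S. Kedlaya, \emph{Frobenius structures on hypergeometric equations}, arXiv:1912.13073.

\bibitem{oz} R. Osburn and W. Zudilin, \emph{On the (K.2) supercongruence of Van Hamme}, J. Math. Anal. Appl. \textbf{433} (2016), 706--711.

\bibitem{rama} S. Ramanujan, \emph{Modular equations and approximations to $\pi$}, Quart. J. Math. \textbf{45} (1914), 350--372.

\bibitem{rrv} D. P. Roberts and F. Rodriguez Villegas, \emph{Hypergeometric supercongruences}, arXiv:1803.10834.

\bibitem{serre} J.-P. Serre, \emph{Endomorphismes compl\`etement continus des espaces de Banach $p$-adiques}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{12} (1962), 69--85.

\bibitem{sun} Z.-W. Sun, \emph{New series for powers of $\pi$ and related congruences}, Electron. Res. Arch. \textbf{28} (2020), 1273--1342.

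\bibitem{swisher} H. Swisher, \emph{On the supercongruence conjectures of van Hamme}, Res. Math. Sci. \textbf{2} (2015), Art. 18.

\bibitem{vh} L. Van Hamme, \emph{Some conjectures concerning partial sums of generalized hypergeometric series}, in: $p$-adic functional analysis (Nijmegen, 1996), Lecture Notes in Pure and Appl. Math. \textbf{192}, Dekker, 1997, 223--236.

\bibitem{z09} W. Zudilin, \emph{Ramanujan-type supercongruences}, J. Number Theory \textbf{129} (2009), 1848--1857.

\bibitem{z26} W. Zudilin, \emph{A supercongruence fantasy on Fibonacci and Lucas (after Guillera)}, arXiv:2602.06679.

\end{thebibliography}

\end{document}
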